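\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ak}{\mathcal A}
\newcommand{\Gk}{\mathcal G}
\newcommand{\Mk}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ld}{\underline{d}}
\newcommand{\lhdim}{\underline{\dim}_H}
\newcommand{\aspec}{\overline{\dim}{}_A^{\,\theta}}
\newcommand{\one}{\mathbf 1}
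\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A universal projection theorem with absolute continuity]{A universal projection theorem with absolute continuity, and applications to every Gibbs measure simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Simon and \'Spiewak proved that almost every map in a transversal family $\Pi_\lam:X\to\R^d$ preserves the Hausdorff dimension, up to the value $d$, of all measures in a relative dimension separable collection at once. We prove a universal projection theorem which also contains the other half of Marstrand's theorem: under a quantitative form of transversality, almost every $\Pi_\lam$ sends \textbf{all} measures of dimension greater than $d$ in a \emph{convexly separable} collection to absolutely continuous measures. We also obtain stronger forms of both conclusions of the original theorem under weaker assumptions.

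As an application, for almost every parameter in a transversal $C^{1+\delta}$ family of conformal iterated function systems on $\R^d$, the Gibbs measure of every potential with summable variations has an absolutely continuous projection, provided that its entropy exceeds $d$ times its Lyapunov exponent. There are analogous results for orthogonal projections and for self-affine systems. The condition on the potential is optimal up to a logarithmic factor: for \textbf{every} parameter of the Bernoulli convolution family there is a potential with $n$-th variation $O(n^{-1}\log^3n)$ whose equilibrium states have almost maximal entropy and singular projections. In particular, absolute continuity, unlike dimension, is not universal over ergodic measures.
\end{abstract}

\keywords{transversality, absolute continuity, Gibbs measures, iterated function systems, orthogonal projections}
\subjclass[2020]{28A80, 28A75, 37D35}

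\maketitle

\section{Introduction}

\subsection{The two halves of Marstrand's theorem}
Let $\mu$ be a finite Borel measure on $\R^n$ and let $P_V$ be the orthogonal projection onto a $d$-dimensional subspace $V\in\Gr(d,n)$. The theorem of Marstrand \cite{Marstrand}, in its version for measures \cite{HuTaylor,HuntKaloshin}, makes two assertions about almost every $V$:
\begin{gather}
\lhdim P_V\mu=\min\{d,\lhdim\mu\},\label{eq:half1}\\
P_V\mu \text{ is absolutely continuous if } \lhdim\mu>d.\label{eq:half2}
\end{gather}
Here $\lhdim$ is the lower Hausdorff dimension. The transversality method extends both assertions to many other families $\Pi_\lam:X\to\R^d$, see \cite{PeresSchlag,Book}. The exceptional set of parameters depends on $\mu$.

B\'ar\'any, Simon and \'Spiewak \cite[Theorem 2.7]{BSS} showed that for \eqref{eq:half1} a single null set of parameters serves all measures in a collection $\Mk$, provided that $\Mk$ is relative dimension separable and its members are weakly diametrically regular. The main example is the collection of all ergodic measures on a full shift. They also showed that, if the Assouad dimension of $X$ is less than $d$, a typical $\Pi_\lam$ is nearly bi-Lipschitz almost everywhere for each $\mu\in\Mk$. B\'ar\'any and Mohammadpour \cite[Theorem 7.1]{BM} have since carried the dimension statement over to self-affine systems. Neither of these theorems concerns \eqref{eq:half2}.

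There is a reason for this. Their method replaces $\mu$ by one of countably many reference measures, at the price of a factor $r^{-\eps}$ at scale $r$. Dimension does not see such a factor, but absolute continuity does.

\subsection{Main results -- universal absolute continuity}
Our main result is Theorem \ref{thm:main}. Its principal part is a universal form of \eqref{eq:half2}:
\[
\eta\big(\{\lam:\text{ some }\mu\in\Mk\text{ has }\lhdim\mu>d\text{ and }\Pi_\lam\mu\not\ll\Leb\}\big)=0,
\]
where $\eta$ is the measure on the parameter space. We assume that $\Mk$ is \emph{convexly separable}. Roughly speaking, there is one list of measures $\nu_1,\nu_2,\dots$ such that, at resolution $r$, each member of $\Mk$ is close to a convex combination of the first $r^{-\eps}$ of them. A quantitative form of transversality gives power decay for the Littlewood--Paley pieces of each $\Pi_\lam\nu_i$, as in the work of Peres and Schlag \cite{PeresSchlag}. This decay comes from cancellation, so it does not pass to measures which are merely bounded by $r^{-\eps}\nu_i$. It does pass to convex combinations.

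Theorem \ref{thm:main} also contains \cite[Theorem 2.7]{BSS} and strengthens both of its conclusions. The dimension statement becomes pointwise, and its lower bound holds for H\"older maps and any transversality exponent. In the embedding statement the Assouad dimension is replaced by the Assouad spectrum, and almost sure injectivity is obtained with no assumption on the dimension of $X$. This gives universal versions of results of Bara\'nski, Gutman and \'Spiewak on linear images of a single measure, namely \cite[Corollary 3.4]{BGS1} (for dimension less than $d$) and \cite[Theorem 1.7(ii)]{BGS2}.

\subsection{Applications I -- every Gibbs measure of an iterated function system}
Let $\Ak$ be a finite alphabet, $\Sigma=\Ak^\N$, and let $\sigma$ be the shift. For $\phi:\Sigma\to\R$ put
\[
\var_n\phi=\sup\{|\phi(\om)-\phi(\tau)|:\om|_n=\tau|_n\}.
\]
If $\sum_n\var_n\phi<\infty$, then $\phi$ has a unique equilibrium state \cite{Walters}. We write $\Gk(\Sigma)$ for the set of all these measures. It contains the Gibbs measures of all H\"older potentials. We prove that $\Gk(\Sigma)$ is convexly separable and deduce the following, where $h$ is the entropy and $\chi$ the Lyapunov exponent.

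\begin{thm}\label{thm:conformal}
Let $\Pi_\lam:\Sigma\to\R^d$ be the natural projections of a transversal $C^{1+\delta}$ family of conformal iterated function systems (Example \ref{ex:conformal}). For Lebesgue almost every $\lam$,
\[
\Pi_\lam\mu\ll\Leb\quad\text{for all }\mu\in\Gk(\Sigma)\text{ with }\ \frac{h(\mu)}{\chi(\mu,\lam)}>d.
\]
\end{thm}

The closest earlier results are those of B\'ar\'any, Simon, Solomyak and \'Spiewak \cite{BSSS1,BSSS2}. They consider $C^{2+\delta}$ systems on the line and one Gibbs measure $\mu_\lam$ for each parameter, given by a H\"older potential which depends H\"older continuously on $\lam$. Theorem \ref{thm:conformal} gives their absolute continuity conclusion for an arbitrary assignment $\lam\mapsto\mu_\lam\in\Gk(\Sigma)$, in every dimension, and with one derivative fewer. It does not recover their Sobolev estimates. Exceptional sets for absolute continuity which are independent of the measure were known for Bernoulli measures on homogeneous self-similar systems, by Shmerkin \cite{Shmerkin} and Shmerkin and Solomyak \cite{ShS}. Those proofs do not need transversality but rely on a convolution structure.

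Theorem \ref{thm:affine} is the analogue for self-affine systems with typical translations. For a single measure it is due to Jordan, Pollicott and Simon \cite{JPS}.

\subsection{Applications II -- orthogonal projections}
In \cite[Theorems 3.5 and 3.6]{BSS}, formula \eqref{eq:half1} is proved simultaneously for the ergodic measures on a strongly separated self-conformal set, and for the H\"older Gibbs measures on any self-conformal set. Theorem \ref{thm:orth} gives \eqref{eq:half1} for all invariant measures, and \eqref{eq:half2} for all of $\Gk(\Sigma)$, on the attractor of an arbitrary contracting system. Neither separation nor conformality is needed. For special classes of self-similar measures one can prove absolute continuity in all directions, or in prescribed ones; see \cite{ARW,JS}.

\subsection{Sharpness}
In view of \cite{BSS} one might expect Theorem \ref{thm:conformal} to hold for all ergodic measures. This can fail at every parameter, and it fails just beyond summable variations.

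\begin{thm}\label{thm:singular}
Let $\Pi:\Sigma\to\R$ be the natural projection of a system $\{x\mapsto\lam x+v_a\}_{a\in\Ak}$, with $0<\lam<1$, whose attractor contains a non-degenerate interval. For every $\eps>0$ there is $\phi:\Sigma\to\R$ with
\[
\var_n\phi=O\Big(\frac{\log^3n}{n}\Big)
\]
such that every equilibrium state $\mu$ of $\phi$ satisfies $h(\mu)>\log|\Ak|-\eps$ and $\Pi\mu\perp\Leb$.
\end{thm}

A continuous potential always has an ergodic equilibrium state. The systems $\{\lam x\pm1\}$ are transversal for $\lam\in(\frac12,2^{-2/3})$ \cite{PeresSolomyak}, and both theorems apply to them. Thus universal absolute continuity holds over the potentials with $\var_n\phi=O(n^{-a})$ when $a>1$, and fails when $a<1$. We do not decide the case $a=1$. Singular projections of a \emph{fixed} self-similar measure in a residual set of directions were found by Rapaport \cite{Rapaport}. In Theorem \ref{thm:singular} the parameter is arbitrary and the measure depends on it.

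\section{Main result: a universal projection theorem with absolute continuity}\label{sec:main}

We use the framework of \cite{BSS}. The space $X$ is compact, $U$ is hereditarily Lindel\"of, and $\eta$ is a locally finite Borel measure on $U$. To each $\lam\in U$ we attach a metric $\rho_\lam$ inducing the topology of $X$ and a map $\Pi_\lam:X\to\R^d$. Both $\rho_\lam(x,y)$ and $\Pi_\lam(x)$ are Borel functions of $\lam$. Measures on $X$ are always finite and Borel. In a metric space, $B(E,r)$ is the open $r$-neighbourhood of $E$, and
\[
\ld(\mu,x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\in[0,\infty].
\]
We write $\ld_\lam$ when the metric is $\rho_\lam$. The lower and upper Hausdorff dimensions of $\mu$ are the essential infimum and supremum of $\ld(\mu,\cdot)$.

We need two conditions on a collection $\Mk$ of measures on a compact metric space $(X,\rho)$.

\begin{defn}
A sequence of Borel sets $(E_n)$ is \textbf{$\nu$-thin} if there are $j\in\N$ and $\eps>0$ such that $\nu(B(E_n,2^{-jn}))\le2^{-\eps n}$ for all large $n$. The measure $\nu$ \textbf{dominates} $\mu$ if $\mu(\limsup_nE_n)=0$ for every $\nu$-thin sequence. The collection $\Mk$ is \textbf{dominated} if one measure $\nu$ dominates all its members.
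\end{defn}

For probability measures $m,m'$ let $W_r(m,m')$ be the infimum of $\PP(\rho(x,x')>r)$ over all couplings of $x\sim m$ and $x'\sim m'$. Throughout the paper
\[
r_k=2^{-2^k},\qquad\text{so that}\qquad r_{k+1}=r_k^2.
\]

\begin{defn}\label{defn:convex}
The collection $\Mk$ is \textbf{convexly separable} if there are probability measures $\nu_1,\nu_2,\dots$ on $X$ with the following property. Every $\mu\in\Mk$ is absolutely continuous with respect to a probability measure $m$ satisfying
\begin{equation}\label{eq:convex}
\sum_{k=1}^\infty\inf\big\{W_{r_k}(m,m'):m'\in\conv\{\nu_i:i\le r_k^{-\eps}\}\big\}<\infty\quad\text{for every }\eps>0.
\end{equation}
\end{defn}

Fix $t\in(0,d]$ and write $\Phi_{x,y}(\lam)=\Pi_\lam(x)-\Pi_\lam(y)$. We consider the following assumptions.

\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} Given $\lam_0\in U$ and $\xi\in(0,1)$, there is $H>0$ such that for all $\lam$ near $\lam_0$,
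\[
H^{-1}\rho_\lam^{1+\xi}\le\rho_{\lam_0}\le H\rho_\lam^{1-\xi}\quad\text{on }X\times X.
\]
\item\label{A2} Each $\Pi_\lam$ is H\"older continuous with respect to $\rho_\lam$.
\item\label{A3} Given $\lam_0\in U$ and $\eps\in(0,t)$, there are $K>0$ and a neighbourhood $U'$ of $\lam_0$ such that for all $x,y\in X$ and $r,\delta>0$,
\[
\eta\big(\{\lam\in U':|\Phi_{x,y}(\lam)|<r\rho_\lam(x,y),\ \rho_\lam(x,y)\ge\delta\}\big)\le K\delta^{-\eps}r^{t-\eps}.
\]
\item\label{A4} Given $\lam_0\in U$, there is $\gamma\in(0,1)$ with the following property. For every neighbourhood $U'$ of $\lam_0$ there are a bounded Borel function $\zeta\ge0$, vanishing outside $U'$ and positive near $\lam_0$, constants $C,r_*>0$, and numbers $c(x,y)$ such that
\[
\Big|\int_{\{|\Phi_{x,y}|<r\}}\zeta\,d\eta-c(x,y)r^d\Big|\le Cr^{d+\gamma}\quad\text{whenever }0<r<r_*\text{ and }\rho_{\lam_0}(x,y)\ge r^\gamma.
\]
\end{enumerate}

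The assumptions of \cite{BSS} are \ref{A1}--\ref{A3} with $t=d$ and Lipschitz maps $\Pi_\lam$. Condition \ref{A4} asks that, for points which are far apart, the transversality inequality be an asymptotic formula. It is used only for absolute continuity, and it follows from the usual differential form of transversality (Proposition \ref{prop:smooth}).

For $\theta\in(0,1)$, the \textbf{upper Assouad spectrum} $\aspec X$ (see \cite{FHHTY}) is the infimum of those $a$ for which there is $C$ such that every ball of radius $R$ can be covered by $C(R/r)^a$ balls of radius $r$, whenever $0<r<1$ and $R\ge r^\theta$. It is non-decreasing in $\theta$, and directly from the definition
\begin{equation}\label{eq:spectrum}
\aspec X\le\min\Big\{\dim_AX,\ \frac{\overline{\dim}_BX}{1-\theta}\Big\}.
\end{equation}

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A3}, and let $\Mk$ be dominated with respect to each $\rho_\lam$. Then for $\eta$-a.e.\ $\lam$ the following hold for all $\mu\in\Mk$ simultaneously.
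\begin{enumerate}[(1)]
\item\label{M1} For $\mu$-a.e.\ $x$,
\[
\ld(\Pi_\lam\mu,\Pi_\lam x)\ge\min\{t,\ld_\lam(\mu,x)\},
\]
with equality if $t=d$ and $\Pi_\lam$ is Lipschitz in $\rho_\lam$.
\item\label{M2} If $\Pi_\lam$ is Lipschitz in $\rho_\lam$, then it is injective on $\{x:\ld_\lam(\mu,x)<t\}$ after a $\mu$-null set is removed.
\item\label{M3} If $\Pi_\lam$ is Lipschitz in $\rho_\lam$ and $\aspec(X,\rho_\lam)<t$, then for $\mu$-a.e.\ $x$ and every $\alpha\in(0,\theta)$ there is $C$ such that $\rho_\lam(x,y)\le C|\Pi_\lam x-\Pi_\lam y|^\alpha$ for all $y\in X$.
\end{enumerate}
Suppose in addition that $t=d$, that \ref{A4} holds, and that $\Mk$ is convexly separable with respect to each $\rho_\lam$. Then for $\eta$-a.e.\ $\lam$ and all $\mu\in\Mk$ simultaneously,
\begin{enumerate}[label={(\arabic*)},start=4]
\item\label{M4} the measure $\Pi_\lam\big(\mu|_{\{x\,:\,\ld_\lam(\mu,x)>d\}}\big)$ is absolutely continuous.
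\end{enumerate}
\end{thm}

\begin{rem}
The collections considered in \cite[Theorem 2.7]{BSS} are dominated, and so are convexly separable ones (Propositions \ref{prop:criterion} and \ref{prop:permanence}). Taking essential infima and suprema in \ref{M1} gives the first conclusion of that theorem. By \eqref{eq:spectrum}, point \ref{M3} gives the second, with $\dim_AX<d$ weakened to $\aspec X<d$ for all $\theta<1$. If only $\overline{\dim}_BX<d$, it still gives every exponent $\alpha<1-\overline{\dim}_BX/d$.
\end{rem}

\section{Applications}\label{sec:applications}

We give $\Sigma$ the metric $2^{-|\om\wedge\tau|}$, where $\om\wedge\tau$ is the longest common prefix. The next proposition, proved in Section \ref{sec:symbolic}, supplies the collections of measures.

\begin{prop}\label{prop:symbolic}
The collection of all shift-invariant probability measures on $\Sigma$ is dominated, and $\Gk(\Sigma)$ is convexly separable.
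\end{prop}

Both properties are preserved by H\"older maps (Proposition \ref{prop:permanence}). In particular they hold for all the metrics on $\Sigma$ used below.

Condition \ref{A4} will be checked by the following criterion, also proved in Section \ref{sec:symbolic}. We write $s_1\ge s_2\ge\cdots$ for the singular values of a linear map.

\begin{prop}\label{prop:smooth}
Let $U\subset\R^p$ be open, $p\geq d$, and let $\eta$ have a smooth positive density. Suppose that each $\lam_0$ has a neighbourhood on which, for some $\delta,c,A>0$, the maps $\lam\mapsto\Pi_\lam(x)$ are bounded in $C^{1+\delta}$ uniformly in $x$, and
\begin{equation}\label{eq:T}
|\Phi_{x,y}|+s_d(D\Phi_{x,y})\ge c\,\rho_{\lam_0}(x,y)^A\quad\text{for all }x,y\in X.
\end{equation}
Then \ref{A4} holds.
\end{prop}

\subsection{Orthogonal projections}

\begin{thm}\label{thm:orth}
Let $1\le d<n$ and let $f:\Sigma\to\R^n$ be H\"older, for instance the natural projection of a finite system of strict contractions. For almost every $V\in\Gr(d,n)$:
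\begin{enumerate}[(1)]
\item for every shift-invariant $\mu$, we have $\ld(P_Vf\mu,P_Vx)=\min\{d,\ld(f\mu,x)\}$ for $f\mu$-a.e.\ $x$;
\item for every $\mu\in\Gk(\Sigma)$ with $\lhdim f\mu>d$, the measure $P_Vf\mu$ is absolutely continuous on $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $X=f(\Sigma)$ with the Euclidean metric. Work in a chart of $\Gr(d,n)$ and identify $V$ with $\R^d$ by a smooth orthonormal frame. Conditions \ref{A1} and \ref{A2} are clear, and \ref{A3} with $t=d$ is \cite[Lemma 3.11]{Mattila}. For a unit vector $z$, the map $V\mapsto P_Vz$ is a submersion at its zeros, as one sees by rotating each frame vector towards $z$. By compactness and homogeneity, \eqref{eq:T} holds locally with $A=1$. Now apply Theorem \ref{thm:main} and Propositions \ref{prop:symbolic} and \ref{prop:smooth}.
\end{proof}

Neither \ref{A4} nor convex separability can be omitted from point \ref{M4}.

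\begin{example}
Code the unit square by its four dyadic similarities. Projecting onto any line $V$ gives a system as in Theorem \ref{thm:singular}, with $\lam=\frac12$. Hence for \emph{every} $V$ and $\eps>0$ some ergodic measure on the square has dimension greater than $2-\eps$ and a singular projection onto $V$. Here \ref{A1}--\ref{A4} hold and the collection is dominated.
\end{example}

\begin{example}
Let $O=\bigcup_{n\ge1}\bigcup_{k\in\Z}2^{-n}(k,k+\frac1{10n^2})$ and $G(u)=\int_0^u\one_O$. Then $G$ is Lipschitz, and $|G(u)-G(u')|\ge c_\eps|u-u'|^{1+\eps}$ on $[-1,1]$ for every $\eps>0$. So the maps $G\circ P_V$ on the closed unit disc satisfy \ref{A1}--\ref{A3} with $t=d=1$. But $[0,1]\setminus O$ has positive length and a null image under $G$. Thus none of these maps sends the area measure to an absolutely continuous measure.
\end{example}

\subsection{Conformal IFS}

\begin{example}[Transversal $C^{1+\delta}$ families]\label{ex:conformal}
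Let $U\subset\R^p$ be open, $p\ge d$, let $\eta=\Leb$, and let $V\subset\R^d$ be compact and convex with non-empty interior. For $i\in\Ak$ and $\lam\in U$ let $f_i^\lam:V\to V$ extend to a diffeomorphism near $V$. Assume that each $(f_i^\lam)'(x)$ is a similitude with ratio in a fixed interval $[\gamma_1,\gamma_2]\subset(0,1)$, and that $(\lam,x)\mapsto f_i^\lam(x)$ has finite $C^{1+\delta}$ norm on $U\times V$, where $0<\delta\le1$. Put
\[
f_w^\lam=f^\lam_{w_1}\circ\dots\circ f^\lam_{w_n},\qquad\Pi_\lam(\om)=\lim_{n\to\infty}f^\lam_{\om|_n}(x),\qquad\rho_\lam(\om,\tau)=\|(f^\lam_{\om\wedge\tau})'\|_\infty.
\]
We call the family \textbf{transversal} if for some $c\in(0,1)$,
\begin{equation}\label{eq:classical}
|\Phi_{\om,\tau}|+s_d(D\Phi_{\om,\tau})\ge c\quad\text{on }U\text{ whenever }\om_1\ne\tau_1.
\end{equation}
For $d=1$ this is the standard condition, called (MT) in \cite{BSSS2}.
\end{example}

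We check in Section \ref{sec:verify} that such families satisfy \ref{A1}--\ref{A4} with $t=d$. Let $\mu$ be ergodic and put $\chi(\mu,\lam)=-\int\log\|(f^\lam_{\om_1})'(\Pi_\lam\sigma\om)\|\,d\mu(\om)$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, $\ld_\lam(\mu,\om)=h(\mu)/\chi(\mu,\lam)$ for $\mu$-a.e.\ $\om$. Theorem \ref{thm:conformal} therefore follows from Theorem \ref{thm:main}\ref{M4} and Proposition \ref{prop:symbolic}.

\subsection{Self-affine IFS}
Fix invertible $d\times d$ matrices $A_i$, $i\in\Ak$, of norm less than $\frac12$. For $v\in(\R^d)^\Ak$ let $\Pi_v(\om)=\sum_{k\ge0}A_{\om|_k}v_{\om_{k+1}}$, where $A_w=A_{w_1}\cdots A_{w_n}$.

\begin{thm}\label{thm:affine}
For Lebesgue almost every $v$, the measure $\Pi_v\mu$ is absolutely continuous for all $\mu\in\Gk(\Sigma)$ with $h(\mu)>-\int\log|\det A_{\om_1}|\,d\mu(\om)$, that is, with Lyapunov dimension greater than $d$.
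\end{thm}

\begin{proof}
We begin with the estimate of Falconer and Solomyak \cite{Falconer,Solomyak}. Let $\om\ne\tau$, $w=\om\wedge\tau$ and $n=|w|$. Then $\Phi_{\om,\tau}=A_w\Psi$, where $\Psi=\Phi_{\sigma^n\om,\sigma^n\tau}$ is linear in $v$. With $a=\max_i\|A_i\|$, the coefficients of $v_{\om_{n+1}}$ and $v_{\tau_{n+1}}$ in $\Psi$ are $I+E$ and $-I+E'$, where $\|E\|+\|E'\|\le2a/(1-a)$. Hence $s_d(D\Psi)\ge c:=1-a/(1-a)>0$. For $v$ in a fixed ball this gives
\[
\Leb\{v:|\Phi_{\om,\tau}(v)|<r\}\le\frac{Cr^d}{|\det A_w|},\qquad s_d(D\Phi_{\om,\tau})\ge c\,s_d(A_w)\ge c\,|\det A_w|.
\]
So \ref{A3} with $t=d$ and \eqref{eq:T} hold for the ultrametric $\rho(\om,\tau)=|\det A_{\om\wedge\tau}|^{1/d}$. The maps $\Pi_v$ need not be Lipschitz in $\rho$, but they are H\"older. The assumption on $\mu$ says that its local dimension in $\rho$ exceeds $d$. Apply Theorem \ref{thm:main}\ref{M4}.
\end{proof}

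\section{Preliminaries}

In this section and the next, $(X,\rho)$ is a compact metric space. A maximal $2r$-separated subset of a set $E$ is finite. The open $r$-balls around its points are disjoint, and the open $2r$-balls cover $E$. The letter $C$ denotes constants which may change from line to line.

\begin{lem}\label{lem:compare}
For any measures $\mu,\nu$ on $X$ we have $\ld(\nu,x)\ge\ld(\mu,x)$ for $\mu$-a.e.\ $x$. If $\nu$ dominates $\mu$, then equality holds $\mu$-a.e.
\end{lem}

\begin{proof}
Fix $\eps>0$. For $r=2^{-n}$ let $E_n=\{x:\nu(B(x,3r))\le r^\eps\mu(B(x,r))\}$, and let $(x_l)$ be a maximal $2r$-separated subset of $E_n$. Then
\[
\nu(B(E_n,r))\le\sum_l\nu(B(x_l,3r))\le r^\eps\mu(X).
\]
So $(E_n)$ is $\nu$-thin, and domination gives $\ld(\nu,x)\le\ld(\mu,x)+\eps$ for $\mu$-a.e.\ $x$. Now exchange $\mu$ and $\nu$ in the displayed estimate. By the Borel--Cantelli lemma, $\mu$-a.e.\ $x$ satisfies $\nu(B(x,r))<r^{-\eps}\mu(B(x,3r))$ for large $n$. Hence $\ld(\nu,x)\ge\ld(\mu,x)-\eps$.
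\end{proof}

For $s>0$ and $M\in\N$ define the closed set
\[
F_{s,M}(\nu)=\{x:\nu(B(x,r))\le Mr^s\text{ for all }r>0\}.
\]
These sets depend only on $\nu$, but by Lemma \ref{lem:compare}, for \emph{every} measure $\mu$,
\begin{equation}\label{eq:exhaust}
\mu\text{-a.e.\ }x\text{ with }\ld(\mu,x)>s\text{ belongs to }\bigcup_MF_{s,M}(\nu).
\end{equation}
Let $F=F_{s,M}(\nu)$ and $R\ge r$. A ball $B(x,R)$ which meets $B(F,r)$ lies in a ball of radius $3R$ centred in $F$. Hence
\begin{equation}\label{eq:frostman}
\nu\big(B(x,R)\cap B(F,r)\big)\le M(3R)^s\quad\text{for all }x\in X\text{ and }R\ge r.
\end{equation}
Finally, suppose that $\vartheta(B(x,R))\le MR^s$ for all $R\ge r$. Summing over dyadic annuli we get, for $R\ge r$,
\begin{equation}\label{eq:annuli}
\int_{B(x,R)}\min\Big\{1,\frac{r^t}{\rho(x,y)^t}\Big\}\,d\vartheta(y)\le C(s,t)\,M\cdot
\begin{cases}r^s&\text{if }s<t,\\ r^tR^{s-t}&\text{if }s>t.\end{cases}
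\end{equation}

\section{Domination and convex separability}

Recall two definitions from \cite{BSS}. The collection $\Mk$ is \emph{relative dimension separable} if there are measures $\nu_1,\nu_2,\dots$ such that, for each $\mu\in\Mk$ and $\eps>0$, some $\nu_i$ satisfies $r^\eps\le\mu(B(x,r))/\nu_i(B(x,r))\le r^{-\eps}$ for $\mu$-a.e.\ $x$ and all small $r$. The measure $\mu$ is \emph{weakly diametrically regular} if, for each $\eps>0$, we have $\mu(B(x,2r))\le r^{-\eps}\mu(B(x,r))$ for $\mu$-a.e.\ $x$ and all small $r$.

\begin{prop}\label{prop:criterion}
Suppose that for every $\eps>0$ and $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:criterion}
\mu(B(x,2r))\le r^{-\eps}\nu(B(x,r))\quad\text{for all small }r.
\end{equation}
Then $\nu$ dominates $\mu$. In particular, a relative dimension separable collection of weakly diametrically regular measures is dominated.
\end{prop}

\begin{proof}
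Suppose that $\nu(B(E_n,2^{-jn}))\le2^{-cn}$ for large $n$, where $c>0$, and put $\eps=c/(2j)$. Let $X_N$ be the set of $x$ for which the inequality in \eqref{eq:criterion} holds at all $r=2^{-jn}$ with $n\ge N$. For such $r$ take a maximal $2r$-separated set $(x_l)$ in $E_n\cap X_N$. For large $n$,
\[
\mu(E_n\cap X_N)\le r^{-\eps}\sum_l\nu(B(x_l,r))\le r^{-\eps}\nu(B(E_n,r))\le2^{-cn/2}.
\]
Apply the Borel--Cantelli lemma and let $N\to\infty$. For the last assertion take $\nu=\sum_i2^{-i}\nu_i/(1+\nu_i(X))$.
\end{proof}

The advantage of the two new notions is that they survive the following operations with no regularity assumption on the measures.

\begin{prop}\label{prop:permanence}
\begin{enumerate}[(a)]
\item If $\mu=\int\mu_y\,d\PP(y)$ and $\nu$ dominates each $\mu_y$, then $\nu$ dominates $\mu$.
\item Let $f$ be a H\"older map between compact metric spaces. If $\Mk$ is dominated, or convexly separable, then so is $\{f\mu:\mu\in\Mk\}$.
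\item Every convexly separable collection is dominated.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A set which is null for each $\mu_y$ is null for $\mu$.

(b) If $(E_n)$ is $f\nu$-thin, then $(f^{-1}E_n)$ is $\nu$-thin, with a larger $j$. This handles domination. Next, there is $j$ such that $W_{r_k}(fm,fm')\le W_{r_{k+j}}(m,m')$ for all $k\ge1$. Since $r_{k+j}^{-\eps}=r_k^{-2^j\eps}$, condition \eqref{eq:convex} passes from $m$ and $(\nu_i)$ to $fm$ and $(f\nu_i)$.

(c) Let $\nu=\sum_ii^{-2}\nu_i$, and let $(E_n)$ be $\nu$-thin with parameters $j,\eps$. The sets $G_k=\bigcup_{2^k\le n<2^{k+1}}E_n$ satisfy $\nu(B(G_k,2r_{k+j}))\le Cr_k^\eps$. Every $m'\in\conv\{\nu_i:i\le r_k^{-\eps/4}\}$ satisfies $m'\le r_k^{-\eps/2}\nu$, so
\[
m(G_k)\le W_{r_{k+j}}(m,m')+Cr_k^{\eps/2}.
\]
By \eqref{eq:convex}, $\sum_km(G_k)<\infty$. Hence $\limsup_nE_n$ is null for $m$, and so for every $\mu\ll m$.
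\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We assume \ref{A1}--\ref{A3} throughout this section. The map $(\lam,x)\mapsto\Pi_\lam(x)$ is Borel in $\lam$ and continuous in $x$, hence jointly measurable.

\subsection{Localization}
Once $\lam_0$ is fixed, we write $\rho=\rho_{\lam_0}$ and take all balls in $X$ in this metric.

\begin{lem}\label{lem:local}
For every $\lam_0\in U$ and $\xi\in(0,1)$ there is an open set $U'\ni\lam_0$ of finite measure on which the inequalities in \ref{A1} hold and such that
\begin{equation}\label{eq:local}
\eta\big(\{\lam\in U':|\Phi_{x,y}(\lam)|<r\}\big)\le Cr^{-\xi}\min\Big\{1,\frac{r^t}{\rho(x,y)^t}\Big\}\quad\text{for all }x,y\in X,\ 0<r\le1.
\end{equation}
\end{lem}

\begin{proof}
Choose $\eps\in(0,\min\{1,t\})$ with $\eps+t\eps/(1-\eps)\le\xi$. Take $U'$ of finite measure on which \ref{A1} holds with both $\xi$ and $\eps$, and \ref{A3} holds with $\eps$. We may assume that $\rho(x,y)>r$. On $U'$ we have $\rho_\lam(x,y)\ge\delta:=(\rho(x,y)/H)^{1/(1-\eps)}$. So the left side of \eqref{eq:local} is at most
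\[
K\delta^{-\eps}(r/\delta)^{t-\eps}=Cr^{t-\eps}\rho(x,y)^{-t/(1-\eps)}\le Cr^{-\xi}\big(r/\rho(x,y)\big)^t.\qedhere
\]
\end{proof}

We call such a set $U'$ a \emph{$\xi$-neighbourhood} of $\lam_0$. It remains one if we shrink it or increase $\xi$. For $\lam\in U'$ the map $\Pi_\lam$ is H\"older in $\rho$, with exponent $1/(1+\xi)$ if it is Lipschitz in $\rho_\lam$. Moreover,
\begin{equation}\label{eq:dimcompare}
(1+\xi)^{-1}\ld_\lam(\mu,x)\le\ld_{\lam_0}(\mu,x)\le(1-\xi)^{-1}\ld_\lam(\mu,x)\quad\text{for all }\mu\text{ and }x.
\end{equation}
Each statement below is first proved for almost every $\lam$ in a $\xi$-neighbourhood of $\lam_0$. Since $U$ is hereditarily Lindel\"of, any set of such centres $\lam_0$ is covered by countably many of their neighbourhoods. We refer to this step as \emph{covering}.

\subsection{Theorem \ref{thm:main} -- local dimension}

\begin{proof}[Proof of point \ref{M1}]
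Fix rationals $0<u<s<t$ and $0<\xi<\min\{1,(s-u)/2\}$. Let $U'$ be a $\xi$-neighbourhood of $\lam_0$, let $\nu$ dominate $\Mk$ in $\rho$, and let $F=F_{s,M}(\nu)$. For $r=2^{-n}$ put $\vartheta_n=\nu|_{B(F,r)}$ and
\[
I_n(\lam)=(\vartheta_n\times\vartheta_n)\big(\{(x,y):|\Phi_{x,y}(\lam)|<r\}\big).
\]
By \eqref{eq:local}, \eqref{eq:frostman} and \eqref{eq:annuli}, $\int_{U'}I_n\,d\eta\le Cr^{s-\xi}$. So for almost every $\lam\in U'$ we have $I_n(\lam)\le r^{s-2\xi}$ for all large $n$. This condition does not involve $\mu$.

Fix such a $\lam$ and any $\mu\in\Mk$. Let
\[
Z_n=\{z\in\R^d:\Pi_\lam\mu(B(z,r))>r^u\},\qquad E_n=F\cap\Pi_\lam^{-1}Z_n.
\]
A $2r$-separated subset of $Z_n$ has at most $\mu(X)r^{-u}$ points. Hence $B(Z_n,r)$ is covered by $Cr^{-u}$ disjoint cubes of diameter less than $r$. By the Cauchy--Schwarz inequality, for large $n$,
\[
\Pi_\lam\vartheta_n(B(Z_n,r))\le\big(Cr^{-u}I_n(\lam)\big)^{1/2}\le Cr^{(s-u-2\xi)/2}.
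\]
As $\Pi_\lam$ is H\"older, there is $j$ such that $B(E_n,r^j)\subset B(F,r)\cap\Pi_\lam^{-1}B(Z_n,r)$ for large $n$. So $(E_n)$ is $\nu$-thin. By domination, $\ld(\Pi_\lam\mu,\Pi_\lam x)\ge u$ for $\mu$-a.e.\ $x\in F$.

Letting $M$ vary and using \eqref{eq:exhaust} and \eqref{eq:dimcompare}, we get this bound for $\mu$-a.e.\ $x$ with $\ld_\lam(\mu,x)>(1+\xi)s$. Covering $U$ and intersecting over $u,s,\xi$ proves the inequality in \ref{M1}. For the equality, recall that Lipschitz maps do not increase lower local dimensions, and that a measure on $\R^d$ has lower local dimension at most $d$ almost everywhere.
\end{proof}

\subsection{Theorem \ref{thm:main} -- injectivity and H\"older regularity}

\begin{lem}\label{lem:avoid}
Fix $\lam_0\in U$, $\theta\in(0,1)$ and $c>0$, and write $r=2^{-n}$. Let $Y_n\subset X$ be finite sets such that
\begin{equation}\label{eq:nets}
\sum_{y\in Y_n:\ \rho(x,y)\ge r^\theta}\frac{r^t}{\rho(x,y)^t}\le Cr^c\quad\text{for all }x\in X\text{ and }n\ge1.
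\end{equation}
Let $U'$ be a $\xi$-neighbourhood of $\lam_0$ with $(1+t)\xi<c/2$. For almost every $\lam\in U'$ such that $\Pi_\lam$ is Lipschitz in $\rho_\lam$, the following holds. For all $\mu\in\Mk$, $\mu$-a.e.\ $x$ and all large $n$,
\[
y\in B(Y_n,2r)\ \text{ and }\ |\Pi_\lam x-\Pi_\lam y|<r\quad\Longrightarrow\quad\rho(x,y)\le4r^\theta.
\]
\end{lem}

\begin{proof}
Let $\nu$ dominate $\Mk$ in $\rho$. Let $G_n(\lam)$ be the set of $x$ for which some $y\in Y_n$ has $\rho(x,y)\ge r^\theta$ and $|\Phi_{x,y}(\lam)|<r^{1-\xi}$. By \eqref{eq:local}, \eqref{eq:nets} and Fubini's theorem,
\[
\int_{U'}\nu(G_n(\lam))\,d\eta(\lam)\le Cr^{c-(1+t)\xi}\le Cr^{c/2}.
\]
So for almost every $\lam\in U'$ we have $\nu(G_n(\lam))\le r^{c/4}$ for large $n$. Fix such a $\lam$ with $\Pi_\lam$ Lipschitz.

Let $E_n$ be the open set of $x$ for which the implication fails for some $y$. Take such $x$ and $y$, any $x'\in B(x,r)$, and $y'\in Y_n\cap B(y,2r)$. Then $\rho(x',y')\ge4r^\theta-3r\ge r^\theta$ and, for large $n$,
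\[
|\Phi_{x',y'}(\lam)|\le r+Cr^{1/(1+\xi)}<r^{1-\xi}.
\]
Thus $B(E_n,r)\subset G_n(\lam)$ for large $n$. So $(E_n)$ is $\nu$-thin, and domination finishes the proof.
\end{proof}

\begin{proof}[Proof of point \ref{M2}]
Fix a rational $a\in(0,t)$, and $\theta>0$ such that $c=(1-\theta)t-a>0$. Given $\lam_0$, let $\nu$ dominate $\Mk$ in $\rho$, and let $Y_n$ be a maximal $2r$-separated subset of $\{y:\nu(B(y,r))\ge r^a\}$. Then $|Y_n|\le\nu(X)r^{-a}$, so \eqref{eq:nets} holds.

If $\ld_{\lam_0}(\nu,y)<a$, then $y\in B(Y_n,2r)$ for infinitely many $n$. So for $\lam$, $\mu$ and $x$ as in Lemma \ref{lem:avoid}, no such $y\ne x$ has $\Pi_\lam y=\Pi_\lam x$. By Lemma \ref{lem:compare} and \eqref{eq:dimcompare}, $\mu$-a.e.\ $y$ with $\ld_\lam(\mu,y)<(1-\xi)a$ has $\ld_{\lam_0}(\nu,y)<a$. Hence $\Pi_\lam$ is injective on $\{\ld_\lam(\mu,\cdot)<(1-\xi)a\}$ minus a $\mu$-null set. Cover $U$, and remove the null sets for all rational $a$ and all small rational $\xi$. Any two remaining points of $\{\ld_\lam(\mu,\cdot)<t\}$ lie in one of these sets of injectivity.
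\end{proof}

\begin{proof}[Proof of point \ref{M3}]
By monotonicity of the spectrum it suffices to treat rational $\theta$. Fix a rational $a<t$ and let $\lam_0\in U_a=\{\lam:\aspec(X,\rho_\lam)<a\}$. Let $Y_n$ be a maximal $2r$-separated subset of $X$, so that $B(Y_n,2r)=X$. A ball of radius $R\ge r^\theta$ contains at most $C(R/r)^a$ points of $Y_n$. Therefore the sum in \eqref{eq:nets} is at most
\[
C\sum_{j\ge0}(2^jr^{\theta-1})^{a-t}\le Cr^{(1-\theta)(t-a)}.
\]
For $\lam$, $\mu$ and $x$ as in Lemma \ref{lem:avoid} we obtain $\rho(x,y)\le C|\Pi_\lam x-\Pi_\lam y|^\theta$ for all $y\in X$, with $C$ depending on $x$ and $\lam$. By \ref{A1} the same holds for $\rho_\lam$ with exponent $\theta/(1+\xi)$. Cover $U_a$ and intersect over rational $a$, $\theta$ and small rational $\xi$.
\end{proof}

\subsection{Theorem \ref{thm:main} -- absolute continuity}
Now let $t=d$ and assume \ref{A4}. Fix a smooth radial probability density $g$ supported in $B(0,\frac12)\subset\R^d$. Write $g_r(z)=r^{-d}g(z/r)$ and $\Delta_r=g_r-g_{r/2}$.

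Fix $\lam_0$ and $s>d$, and let $\gamma$ be given by \ref{A4}. Let $U'$ be a $\xi$-neighbourhood of $\lam_0$ with $\xi\le\gamma(s-d)/2$, and let $\zeta$ and $r_*\le1$ be given by \ref{A4} for $U'$. Define $\beta>0$ by $4\beta=\min\{\gamma,\gamma(s-d)/2\}$. The first step is an estimate of Peres--Schlag type for one measure.

\begin{prop}\label{prop:decay}
Let $0<r<r_*$ and $M\ge1$. Suppose that $\vartheta(X)\le1$ and $\vartheta(B(x,R))\le MR^s$ for all $x\in X$ and $R\ge r$. Then
\[
\int\|\Pi_\lam\vartheta*\Delta_r\|_2\,\zeta(\lam)\,d\eta(\lam)\le CM^{1/2}r^{2\beta},
\]
where $C$ does not depend on $\vartheta$, $M$ or $r$.
\end{prop}

\begin{proof}
The function $\Delta_1*\Delta_1$ is smooth, radial, supported in the unit ball, and has integral zero. Write it as $q(|z|)$. Integration by parts gives $\int_0^1q'(u)u^d\,du=0$. By Fubini's theorem,
\[
\int\|\Pi_\lam\vartheta*\Delta_r\|_2^2\,\zeta\,d\eta=\iint J(x,y)\,d\vartheta(x)\,d\vartheta(y),
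\]
where
\[
J(x,y)=r^{-d}\int q\big(|\Phi_{x,y}|/r\big)\,\zeta\,d\eta=-r^{-d}\int_0^1q'(u)\Big(\int_{\{|\Phi_{x,y}|<ur\}}\zeta\,d\eta\Big)du.
\]
If $\rho(x,y)\ge r^\gamma$, then \ref{A4} applies at each radius $ur$. The main term integrates to zero, so $|J(x,y)|\le Cr^\gamma$. For the other pairs, \eqref{eq:local} gives $|J(x,y)|\le Cr^{-d-\xi}\min\{1,r^d/\rho(x,y)^d\}$. By \eqref{eq:annuli} with $R=r^\gamma$, they contribute at most $CMr^{\gamma(s-d)-\xi}$. The double integral is thus at most $CMr^{4\beta}$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of point \ref{M4}]
Let $(\nu_i)$ be as in Definition \ref{defn:convex} for the metric $\rho$, and put $\nu=\sum_ii^{-2}\nu_i$. Fix a non-empty set $F=F_{s,M}(\nu)$ and define
\[
\chi_k(x)=\max\Big\{0,1-\frac{\rho(x,F)}{r_{k+1}}\Big\},\qquad D_k=g_{r_k}-g_{r_{k+1}}=\sum_{2^k\le n<2^{k+1}}\Delta_{2^{-n}}.
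\]
The functions $\chi_k$ decrease to $\one_F$. We consider only those $k$ with $r_k<r_*$.

\smallskip
\emph{Step 1: the exceptional set.} By \eqref{eq:frostman}, the measure $\chi_k\nu_i$ gives mass at most $i^2M(3R)^s$ to every ball of radius $R\ge r_{k+1}$. Applying Proposition \ref{prop:decay} to each term of $D_k$, we get
\[
\int\|\Pi_\lam(\chi_k\nu_i)*D_k\|_2\,\zeta\,d\eta\le C\,i\,r_k^{2\beta}.
\]
Multiply by $i^{-3}r_k^{-\beta}$ and sum over $i$ and $k$. The sum is finite, so the corresponding series of integrands converges for almost every $\lam$ with $\zeta(\lam)>0$. For fixed $\lam$, all these convolutions are supported in the bounded set $B(\Pi_\lam X,1)$. Hence for almost every such $\lam$,
\begin{equation}\label{eq:dictionary}
\|\Pi_\lam(\chi_k\nu_i)*D_k\|_1\le C(\lam)\,i^3r_k^\beta\quad\text{for all }i\text{ and }k.
\end{equation}
We fix such a $\lam$, and allow constants to depend on it.

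\smallskip
\emph{Step 2: passing to an arbitrary measure.} Let $\mu\in\Mk$, and let $m$ be as in Definition \ref{defn:convex}. Let $\alpha\le1$ be a H\"older exponent of $\Pi_\lam$ in $\rho$, and choose $j$ with $2^j\alpha\ge4$. Then $r_{k+j}^\alpha\le r_{k+1}^2$. By \eqref{eq:convex} with $\eps=2^{-j}\beta/6$, there are
\[
m_k\in\conv\{\nu_i:i\le r_k^{-\beta/6}\}\quad\text{with}\quad\sum_kW_{r_{k+j}}(m,m_k)<\infty.
\]
By \eqref{eq:dictionary} and convexity, $\|\Pi_\lam(\chi_km_k)*D_k\|_1\le Cr_k^{\beta/2}$.

Let $f$ be a Borel function on $\R^d$ with $|f|\le1$. Then $f*D_k$ is bounded by $2$ and has Lipschitz constant at most $C/r_{k+1}$. So the function $G=\chi_k\cdot\big((f*D_k)\circ\Pi_\lam\big)$ is bounded by $2$, and $|G(x)-G(y)|\le Cr_{k+1}$ whenever $\rho(x,y)\le r_{k+j}$. Coupling $m$ with $m_k$ gives
\[
\Big|\int G\,dm-\int G\,dm_k\Big|\le Cr_{k+1}+4W_{r_{k+j}}(m,m_k).
\]
As $D_k$ is even, the supremum of the left side over $f$ equals $\|\Pi_\lam(\chi_k(m-m_k))*D_k\|_1$. We conclude that
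\begin{equation}\label{eq:summable}
\sum_k\|\Pi_\lam(\chi_km)*D_k\|_1<\infty.
\end{equation}

\smallskip
\emph{Step 3: the density.} The functions $p_k=\Pi_\lam(\chi_km)*g_{r_k}$ satisfy
\[
\|p_k-p_{k+1}\|_1\le\|\Pi_\lam(\chi_km)*D_k\|_1+\int(\chi_k-\chi_{k+1})\,dm.
\]
The last terms telescope, so by \eqref{eq:summable} the sequence $(p_k)$ converges in $L^1$. It also converges weakly to $\Pi_\lam(m|_F)$. Hence $\Pi_\lam(m|_F)$ is absolutely continuous, and so is $\Pi_\lam(\mu|_F)$, because $\mu\ll m$.

Now let $M$ vary. By \eqref{eq:exhaust} and \eqref{eq:dimcompare}, for almost every $\lam$ near $\lam_0$ and all $\mu\in\Mk$, the restriction of $\mu$ to $\{\ld_\lam(\mu,\cdot)>(1+\xi)s\}$ has an absolutely continuous image. Given a rational $s'>d$, we may choose $s$ and $\xi$ at each $\lam_0$ so that $(1+\xi)s<s'$. Covering $U$ and intersecting over $s'$ completes the proof.
\end{proof}

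\section{Iterated function systems and measures on symbolic spaces}\label{sec:symbolic}

The first two subsections prove Proposition \ref{prop:symbolic}. The last two prove Proposition \ref{prop:smooth} and treat Example \ref{ex:conformal}. We write $S_n\phi=\sum_{i=0}^{n-1}\phi\circ\sigma^i$, and $P(\phi)$ for the topological pressure. We fix a symbol $1\in\Ak$.

\subsection{Invariant measures}
As in \cite{BSS}, we use the Markov approximation familiar from universal coding. Let $(\nu_i)$ list the Markov measures, of all orders, with uniform initial distribution and positive rational transition probabilities. Put $\nu=\sum_i2^{-i}\nu_i$.

Let $\mu$ be ergodic and $\eps>0$. For large $l$, the conditional entropy of $\om_{l+1}$ given $\om|_l$ is less than $h(\mu)+\eps$. Approximating the conditional probabilities, we find $\nu_i$ of order $l$ whose transition probabilities satisfy $-\int\log p(\om_{l+1}\mid\om|_l)\,d\mu<h(\mu)+\eps$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, $\mu([\om|_{n-1}])\le e^{2\eps n}\nu([\om|_n])$ for $\mu$-a.e.\ $\om$ and large $n$. Since $\eps$ is arbitrary, \eqref{eq:criterion} holds. So $\nu$ dominates every ergodic measure. By the ergodic decomposition and Proposition \ref{prop:permanence}(a), it dominates every invariant measure.

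\subsection{Gibbs measures}
We now show that $\Gk(\Sigma)$ is convexly separable. The idea is to reveal a small random set of coordinates, chosen so that the conditional law of the remaining ones is \emph{exactly} that of a rational, locally constant potential. The random set comes from the random-cluster expansion of Fortuin and Kasteleyn, in the form given by Edwards and Sokal \cite{ES}. Kalikow's random Markov processes \cite{Kalikow} rest on a related idea.

Let $\sum_n\var_n\phi<\infty$. By Walters' version of Ruelle's theorem \cite{Walters}, the equilibrium state of $\phi$ has a positive continuous density with respect to a probability measure $m$ which satisfies
\begin{equation}\label{eq:DLR}
\int f\,dm=e^{-nP(\phi)}\int\sum_{w\in\Ak^n}e^{S_n\phi(w\tau)}f(w\tau)\,dm(\tau)
\end{equation}
for all $n$ and all bounded Borel $f$. We shall prove \eqref{eq:convex} for $m$, with a list $(\nu_i)$ that does not depend on $\phi$.

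\smallskip
\emph{Step 1: the list.} A \emph{label} is a tuple $\ell=(J,\psi,k,S,y,z)$. Here $J,k\ge1$, the function $\psi:\Sigma\to\mathbb Q$ depends only on the first $2^J$ symbols, $S\subset\{1,\dots,n\}$ with $n=2^k$, $y\in\Ak^S$, and $z\in\Ak^{2^J}$. Draw $w$ from $\{w\in\Ak^n:w|_S=y\}$ with probability proportional to $\exp S_n\psi(wz1^\infty)$, and let $\nu_\ell$ be the law of $w1^\infty$.

Choose positive numbers $c(J,\psi)$ with sum $1$, and give $\ell$ the weight
\[
p(\ell)=c(J,\psi)\,2^{-k}(n+1)^{-1}\binom n{|S|}^{-1}|\Ak|^{-|S|-2^J}.
\]
The weights sum to $1$. List the measures $\nu_\ell$ in order of non-increasing weight. Then $\nu_\ell$ has index at most $1/p(\ell)$.

Fix $\eps>0$. Choose $\delta\in(0,\frac14)$ with $H_2(2\delta)+2\delta\log_2|\Ak|<\eps$, where $H_2$ is the binary entropy function. For fixed $(J,\psi)$ and all large $k$,
\begin{equation}\label{eq:index}
\text{every }\nu_\ell\text{ with }|S|\le2\delta n\text{ has index at most }2^{\eps n}=r_k^{-\eps}.
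\end{equation}

\smallskip
\emph{Step 2: splitting the potential.} Let $\phi_j(\om)$ be the minimum of $\phi$ on $[\om|_{2^j}]$. Then $\phi_j\to\phi$ uniformly, and $0\le\phi_j-\phi_{j-1}\le\var_{2^{j-1}}\phi$. By Cauchy's condensation test, $\sum_j2^j\var_{2^{j-1}}\phi<\infty$. Choose $J$ so that the part of this series with $j>J$ is at most $\delta/2$. Then choose $\psi$ as in Step 1 with $0\le\phi_J-\psi\le2^{-J-1}\delta$. Put $u_J=\phi_J-\psi$, and $u_j=\phi_j-\phi_{j-1}$ for $j>J$. Each $u_j$ is non-negative and depends only on the first $2^j$ symbols. With $a_j=\max u_j$,
\begin{equation}\label{eq:split}
\phi=\psi+\sum_{j\ge J}u_j,\qquad\sum_{j\ge J}2^ja_j\le\delta.
\end{equation}

\smallskip
\emph{Step 3: the coupling.} Fix $n=2^k$. Draw $\om$ from $m$ and write $\om=w\tau$ with $|w|=n$. Given $\om$, mark the pairs $(i,j)$, $0\le i<n$, $j\ge J$, independently, each with probability $1-e^{-u_j(\sigma^i\om)}\le a_j$. The set $T$ of marked pairs is almost surely finite. By \eqref{eq:split}, for each finite set $T_0$,
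\[
\PP(T=T_0\mid\om)=e^{S_n\psi(\om)-S_n\phi(\om)}\prod_{(i,j)\in T_0}\big(e^{u_j(\sigma^i\om)}-1\big).
\]
By \eqref{eq:DLR}, the joint law of $(w,T,\tau)$ is therefore
\[
e^{-nP(\phi)}\,e^{S_n\psi(w\tau)}\prod_{(i,j)\in T}\big(e^{u_j(\sigma^i(w\tau))}-1\big)\,dm(\tau),
\]
with counting measure in $w$ and $T$. Let
\[
S=\{1,\dots,n\}\cap\bigcup_{(i,j)\in T}\{i+1,\dots,i+2^j\}.
\]
The product depends on $w$ only through $w|_S$, and $S_n\psi(w\tau)$ depends on $\tau$ only through $\tau|_{2^J}$. So, conditionally on $(T,w|_S,\tau)$, the point $w1^\infty$ has law $\nu_\ell$ with $\ell=(J,\psi,k,S,w|_S,\tau|_{2^J})$.

Put $\om'=w1^\infty$ if $|S|\le2\delta n$. Otherwise draw $\om'$ independently from the first measure in the list. Let $m'$ be the law of $\om'$. By \eqref{eq:index}, $m'\in\conv\{\nu_i:i\le r_k^{-\eps}\}$ for large $k$. In the first case the distance from $\om$ to $\om'$ is at most $2^{-n}=r_k$. Hence
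\[
W_{r_k}(m,m')\le\PP(|S|>2\delta n).
\]

\smallskip
\emph{Step 4: the error.} The probability that some pair with $j>k$ is marked is at most $2^k\sum_{j>k}a_j$. If none is marked, then $|S|\le Y:=\sum_{(i,j)\in T,\ j\le k}2^j$. Given $\om$, the variable $Y$ has mean at most $\delta n$ and variance at most $n\sum_{J\le j\le k}4^ja_j$. By Chebyshev's inequality,
\[
\sum_{k\ge J}\PP\big(|S|>2\delta\,2^k\big)\le\sum_{k\ge J}\Big(2^k\sum_{j>k}a_j+\delta^{-2}2^{-k}\sum_{J\le j\le k}4^ja_j\Big)\le(1+2\delta^{-2})\sum_{j\ge J}2^ja_j<\infty.
\]
This proves \eqref{eq:convex} and completes the proof of Proposition \ref{prop:symbolic}.\qed

\subsection{Smooth transversality}

\begin{lem}\label{lem:density}
Let $B\subset\R^p$ be an open ball, $p\ge d$, let $\zeta\ge0$ be smooth with compact support in $B$, and let $0<\delta\le1\le C_0$. There are $C,b\ge1$ with the following property. Suppose that $\Phi:B\to\R^d$ has $C^{1+\delta}$ norm at most $C_0$, and that $|\Phi|+s_d(D\Phi)\ge\kappa$ on $B$, where $0<\kappa\le1$. Then on $B(0,\kappa/2)$ the image of $\zeta\,d\lam$ under $\Phi$ has a density whose $\delta$-H\"older norm is at most $C\kappa^{-b}$.
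\end{lem}

\begin{proof}
Let $h=c_0\kappa^{1/\delta}$, where $c_0>0$ is a small constant. Then $D\Phi$ oscillates by at most $\kappa/4$ on balls of radius $h$. By a partition of unity, write $\zeta$ as a sum of $O(h^{-p})$ non-negative functions $\zeta_l$ with Lipschitz norm $O(1/h)$, each compactly supported in a ball $B_l\subset B$ of radius $h$.

Only those $B_l$ matter which contain a point $\lam_l$ with $|\Phi(\lam_l)|<\kappa/2$. At such a point $s_d(D\Phi(\lam_l))\ge\kappa/2$. Let $L$ be the orthogonal projection onto $\ker D\Phi(\lam_l)\cong\R^{p-d}$, and put $G=(\Phi,L)$. The least singular value of $DG(\lam_l)$ is at least $\kappa/2$. So on $B_l$,
\[
|G(\lam)-G(\lam')|\ge\tfrac\kappa4|\lam-\lam'|,\qquad|\det DG|\ge(\kappa/4)^p.
\]
The image of $\zeta_l\,d\lam$ under $G$ has density $(\zeta_l/|\det DG|)\circ G^{-1}$, which is compactly supported in the open set $G(B_l)$. By the two bounds above, its extension by zero has $\delta$-H\"older norm at most a constant times a fixed power of $1/\kappa$. Integrate out the last $p-d$ variables, which range over a bounded set, and sum over $l$.
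\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We may assume that $c,\delta\le1$. Given $U'$, take a small ball $B\subset U'$ around $\lam_0$ and a smooth bump function $\zeta$ supported in $B$ with $\zeta(\lam_0)>0$. The proof of Lemma \ref{lem:density} shows that $b$ depends only on $p$ and $\delta$. So $\gamma=\delta/(1+Ab)$ does not depend on $U'$.

If $\rho_{\lam_0}(x,y)\ge r^\gamma$, apply the lemma to $\Phi_{x,y}$ and the smooth measure $\zeta\,d\eta$, with $\kappa=cr^{\gamma A}$. Since $\gamma A<1$, we have $r<\kappa/2$ for small $r$. Let $c(x,y)$ be the volume of the unit ball times the value at $0$ of the continuous density. The error in \ref{A4} is then at most $C\kappa^{-b}r^{d+\delta}\le Cr^{d+\gamma}$.
\end{proof}

\subsection{Conformal families}\label{sec:verify}
Consider a transversal family as in Example \ref{ex:conformal}, and work in a small ball around $\lam_0$. Differentiation gives
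\[
D_\lam\Pi_\lam(\om)=\sum_{k\ge0}(f^\lam_{\om|_k})'(\Pi_\lam\sigma^k\om)\,(\partial_\lam f^\lam_{\om_{k+1}})(\Pi_\lam\sigma^{k+1}\om).
\]
The $k$-th term is $O(\gamma_2^k)$, so the maps $\lam\mapsto\Pi_\lam(\om)$ are uniformly Lipschitz. The $k$-th term is then a product of $k+1$ uniformly $\delta$-H\"older factors, and its H\"older constant is $O((k+1)\gamma_2^k)$. So these maps are uniformly bounded in $C^{1+\delta}$.

By \eqref{eq:classical} and Lemma \ref{lem:density}, locally $\Leb\{\lam:|\Phi_{\om,\tau}(\lam)|\le r\}\le Cr^d$ whenever $\om_1\ne\tau_1$. This is the classical transversality inequality. By bounded distortion it follows, as shown in \cite[Example 3.7]{BSS}, that \ref{A1}--\ref{A3} hold with $t=d$ and that each $\Pi_\lam$ is Lipschitz in $\rho_\lam$.

It remains to check \eqref{eq:T}. Let $\om\ne\tau$, $w=\om\wedge\tau$ and $n=|w|$. Put $x(\lam)=\Pi_\lam\sigma^n\om$, $y(\lam)=\Pi_\lam\sigma^n\tau$ and $\Psi=x-y$. Then $\Phi:=\Phi_{\om,\tau}=f^\lam_w(x)-f^\lam_w(y)$, and
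\[
D\Phi=(f^\lam_w)'(x)D\Psi+\big[(f^\lam_w)'(x)-(f^\lam_w)'(y)\big]Dy+\partial_\lam f^\lam_w(x)-\partial_\lam f^\lam_w(y).
\]
The $C^{1+\delta}$ norm of $(\lam,x)\mapsto f_w^\lam(x)$ grows at most exponentially in $n$, and the maps $f_i^\lam$ are uniformly bi-Lipschitz. So there is a constant $Q\ge\max\{1/\gamma_1,4/c\}$ such that
\[
|\Phi|\ge Q^{-(n+1)}|\Psi|,\qquad s_d(D\Phi)\ge Q^{-n}s_d(D\Psi)-Q^{n+1}|\Psi|^\delta.
\]
If $|\Psi|^\delta\ge Q^{-3(n+1)}$, then $|\Phi|\ge Q^{-(1+3/\delta)(n+1)}$. Otherwise $|\Psi|\le c/2$, so \eqref{eq:classical} gives $s_d(D\Psi)\ge2/Q$, and then $s_d(D\Phi)\ge Q^{-(n+1)}$. Since $\rho_{\lam_0}(\om,\tau)\le\gamma_2^n$, condition \eqref{eq:T} holds for large $A$. Proposition \ref{prop:smooth} gives \ref{A4}, and the proof of Theorem \ref{thm:conformal} is complete.\qed

\section{Equilibrium states with singular projections}

In this section we prove Theorem \ref{thm:singular}. Here $\Pi(\om)=\sum_{i\ge1}\lam^{i-1}v_{\om_i}$. The attractor lies in an interval $[-T,T]$ and contains a closed interval of length $\ell>0$. We write $\|z\|$ for the distance from $z$ to $\Z$, and $V(\psi)=\sum_{n\ge0}\var_n\psi$.

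The lemma below rests on the fact that, by changing $O(\log L)$ symbols in every $L$, we can force the projection of an entire orbit into a set of length $O(1/L)$.

\begin{lem}\label{lem:steer}
There is $C$ such that for every large integer $L$ there are a Borel set $E_L\subset\R$ and a function $f_L:\Sigma\to\{0,1\}$ with the following properties:
\begin{enumerate}[(a)]
\item $f_L$ depends only on the first $CL\log L$ symbols;
\item $\Leb(E_L)\le C/L$, and $\Pi(\om)\in E_L$ whenever $f_L(\om)=1$;
\item for every locally constant $\psi$ and every $b>0$,
\[
P(\psi+bf_L)\ge P(\psi)+b-C\big(1+V(\psi)\big)\frac{\log L}L.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Dirichlet's theorem on simultaneous approximation, there is an integer $1\le q\le L^{3L|\Ak|}$ such that $\|q\lam^{-i}v_a\|\le L^{-3}$ for all $1\le i\le L$ and $a\in\Ak$. Put $\Xi=q\lam^{-L}$. Since $\lam^j\Pi(\sigma^j\om)=\Pi(\om)-\sum_{i=1}^j\lam^{i-1}v_{\om_i}$, we have
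\begin{equation}\label{eq:propagate}
\|\Xi\,\Pi(\om)\|\le L^{-2}\quad\Longrightarrow\quad\|\Xi\lam^j\Pi(\sigma^j\om)\|\le2L^{-2}\ \text{ for all }0\le j<L.
\end{equation}
Let $n$ be the largest integer with $\Xi\lam^n\ell\ge1$, and let $K$ be the least positive integer with $2T\Xi\lam^{n+K}\le L^{-2}$. For large $L$ we have $1\le n\le CL\log L$ and $K\le C\log L\le L$. The function $\Xi\,\Pi$ oscillates by at most $L^{-2}$ on each cylinder of length $n+K$.

Set $f_L(\om)=1$ if there are $\tau\in[\om|_{n+K}]$ and $0\le j<L$ with $\|\Xi\lam^j\Pi(\tau)\|\le2L^{-2}$, and $f_L(\om)=0$ otherwise. Let
\[
E_L=\bigcup_{0\le j<L}\big\{z\in[-T,T]:\|\Xi\lam^jz\|\le3L^{-2}\big\}.
\]
As $\Xi\lam^j\ge1$, each set in this union has length $O(L^{-2})$. Properties (a) and (b) follow.

For (c), let $u\in\Ak^n$. The set $\Xi\,\Pi([u])$ contains a closed interval of length $1$, and hence an integer. So there is a word $z(u)\in\Ak^K$ such that $\|\Xi\,\Pi\|\le L^{-2}$ on $[u\,z(u)]$. Define $R:\Sigma\to\Sigma$ as follows. For $p=0,1,2,\dots$ in turn, read the current word $u$ in positions $pL+1,\dots,pL+n$, and overwrite the next $K$ symbols with $z(u)$. Since $K\le L$, later steps do not change the first $pL+n+K$ symbols. Hence $\|\Xi\,\Pi(\sigma^{pL}R\om)\|\le L^{-2}$ for all $p$. By \eqref{eq:propagate}, $f_L(\sigma^iR\om)=1$ for all $i\ge0$.

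The map $R$ alters only a fixed set of positions, and at most $K(N/L+1)$ of them lie in $\{1,\dots,N\}$. Changing one symbol changes $S_N\psi$ by at most $V(\psi)$, and $S_N\psi$ depends only on the first $N+O(1)$ symbols. Thus, uniformly in $w\in\Ak^N$ as $N\to\infty$,
\[
S_N(\psi+bf_L)\big(R(w1^\infty)\big)\ge S_N\psi(w1^\infty)+bN-V(\psi)\frac{KN}L-O(1).
\]
The map $w\mapsto R(w1^\infty)|_N$ is at most $|\Ak|^{K(N/L+1)}$-to-one. Exponentiating, summing over $w$ and letting $N\to\infty$, we obtain
\[
P(\psi+bf_L)\ge P(\psi)+b-\frac KL\big(\log|\Ak|+V(\psi)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
We choose large integers $L_1<L_2<\cdots$ inductively, and put
\[
b_k=\frac{\log^2L_k}{L_k},\qquad\phi_k=\sum_{i=1}^kb_if_{L_i},\qquad\phi_0=0,\qquad\phi=\lim_{k\to\infty}\phi_k.
\]
With $C$ from Lemma \ref{lem:steer}, we require that
\[
b_1<\eps/2,\qquad b_k\le2^{-k}b_{k-1}\ \ (k\ge2),\qquad C\big(1+V(\phi_{k-1})\big)\le2^{-k}\log L_k.
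\]
Then $\sum_{i>k}b_i\le2^{-k}b_k$ and $0\le\phi<\eps$.

Given a large $n$, let $k$ be the first index with $CL_k\log L_k>n$. By Lemma \ref{lem:steer}(a), $\var_n\phi\le2b_k$. Also $L_k\ge cn/\log n$ for a constant $c>0$, and $L\mapsto L^{-1}\log^2L$ is eventually decreasing. Hence $\var_n\phi=O(n^{-1}\log^3n)$.

Let $\mu$ be an equilibrium state of $\phi$. Then $h(\mu)=P(\phi)-\int\phi\,d\mu>\log|\Ak|-\eps$. By the variational principle for $\phi_{k-1}$,
\[
P(\phi)=h(\mu)+\int\phi\,d\mu\le P(\phi_{k-1})+b_k\int f_{L_k}\,d\mu+2^{-k}b_k.
\]
On the other hand, by Lemma \ref{lem:steer}(c),
\[
P(\phi)\ge P(\phi_k)\ge P(\phi_{k-1})+b_k-2^{-k}b_k.
\]
Together with Lemma \ref{lem:steer}(b), these inequalities give
\[
\Pi\mu(E_{L_k})\ge\int f_{L_k}\,d\mu\ge1-2^{1-k}.
\]
Since $\Leb(E_{L_k})\to0$, the measure $\Pi\mu$ is singular.
\end{proof}

\end{document}
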